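# Formation of the RbCs dimer by a laser pulse in three dimensions. Classical and quantum laws

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the association of two cold atoms by a nonresonant laser pulse of amplitude $F$ and arbitrary ellipticity, keeping all the degrees of freedom of the relative motion. For the classical dynamics, we prove that the yield of a short pulse is an explicit universal function of one strength parameter, up to an error that we bound. This function rises as $F^{8/7}$ and falls as $F^{-3}$. The coefficient of the fall has a square-root cusp at the ellipticity $1/\sqrt2$. We also find the largest yield that any single kick can produce. We then treat the quantum problem at zero collision energy. When the pulse acts well inside the van der Waals length, half of the scattered wave is bound. The yield then grows as $F^{8/3}$, with a coefficient given in closed form in terms of the scattering length.

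## I. Introduction

Cold molecules are usually assembled from cold atoms by photoassociation or by a magnetic sweep across a Feshbach resonance [1–3]. Both methods rely on a resonance. A nonresonant pulse offers another route, because the polarizability of a pair depends on the positions of the atoms, so that the light exerts a force on their relative motion. This force has been proposed as a probe of weakly bound molecules [4] and has been used to launch wave packets in the helium dimer [5]. Sudden momentum transfers are also familiar in Rydberg physics [6] and in short-pulse photoassociation [7].

Chandre, Mahecha and Salas [8] showed with classical trajectories that such a pulse can bind Rb and Cs atoms, with a probability that rises and then falls as $F$ increases. They traced the effect to a small momentum transfer at long range. By freezing the angles and neglecting the motion during the pulse, they obtained an approximate one-dimensional formula, which behaves as $F^{2/7}$ in weak fields and roughly as $1/F$ in strong fields. They left the quantum yield as an open problem. Chandre and Salas [9] extended the momentum-transfer analysis to elliptical polarization, and found a strong sensitivity near the ellipticity $1/\sqrt2$ at high intensity. The mechanism and this special ellipticity are due to those works. To our knowledge, there is no formula with a controlled error for the yield in a three-dimensional gas, either classical or quantum.

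Here we derive both. We compute the *formation volume* $K$: in a dilute gas of Cs atoms of density $n$, the pulse binds a given Rb atom with probability $nK$. Unlike a probability computed in a box, $K$ involves no arbitrary cutoff on the initial distance. The chaotic motion at short range need not be solved, because we can bound the weight of the pairs that take part in it. All the results are analytical.

Section II defines the model. In Sec. III we obtain the classical formula and prove its error bound. Section IV gives its weak- and strong-field laws, the role of the ellipticity, and the optimal kick. Section V is devoted to the quantum yield. Two appendices contain the asymptotic calculations.

## II. The Hamiltonian of the system

Let $\mathbf r=r\Omega$, with $|\Omega|=1$, be the relative position, and let $\mu$ be the reduced mass. The cycle-averaged Hamiltonian is

$$
H=H_0-g(t)\frac{F^2}{4}W(\mathbf r),\qquad H_0=\frac{\mathbf p^2}{2\mu}+V(r). \tag{1}
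$$

The envelope $g\ge0$ is bounded and vanishes outside $[0,T]$. Its shape is arbitrary. We measure the strength of the pulse by

$$
\lambda=\frac{F^2}{4}\int_0^T g\,dt ,
$$

which is the parameter $f^2$ of Ref. [8]. For an ellipticity $\xi\in[0,1]$,

$$
W=\alpha_\perp(r)+[\alpha_\parallel(r)-\alpha_\perp(r)]\frac{\Omega_1^2+\xi^2\Omega_2^2}{1+\xi^2}-\alpha_{\rm Rb}-\alpha_{\rm Cs}.
$$

The subtracted constant exerts no force. The Silberstein polarizabilities [10] give $W=AY(\Omega)/r^3+O(r^{-6})$, where $A=2\alpha_{\rm Rb}\alpha_{\rm Cs}$ and

$$
Y=(1-b)\Omega_1^2+b\,\Omega_2^2-\Omega_3^2,\qquad b=\frac{2\xi^2-1}{1+\xi^2}\in[-1,\tfrac12]. \tag{2}
$$

We assume that, beyond a core radius $R_0$,

$$
V=-\frac{C_6}{r^6}(1+\nu),\qquad |\nu|\le\frac{R_0^2}{2r^2},\qquad |r\nu'|+|r^2\nu''|\le M\frac{R_0^2}{r^2},
$$

$$
\big|\nabla^j(W-AY/r^3)\big|\le MAR_0^3\,r^{-6-j},\qquad j=0,1,2. \tag{3}
$$

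This allows for the higher dispersion terms. The motion is limited by a reflecting wall at some $r_0\in(0,R_0]$, which can be placed deep in the repulsive part of the curve. The functions $V$ and $W$ are smooth up to the wall. Apart from a condition on the time spent in the core, stated in each case below, they are arbitrary for $r<R_0$. Throughout, $C$ denotes a constant that depends only on $M$, and subscripts indicate any further dependence.

The long-range force is described by

$$
\Omega\cdot\nabla\frac{Y}{r^3}=-\frac{3Y}{r^4},\qquad \Big|\nabla\frac{Y}{r^3}\Big|=\frac{G(\Omega)}{r^4},
$$

$$
G^2=4\big[(1-b)^2\Omega_1^2+b^2\Omega_2^2+\Omega_3^2\big]+5Y^2 . \tag{4}
$$

Since $\sqrt{\Omega_1^2+\Omega_3^2}\le G\le6$, the integrals of $G^{-1}$ and $G^{-3/2}$ over the sphere are bounded uniformly in $\xi$.

## III. Driving the formation of the dimer. Classical dynamics

### A. The ensemble of colliding pairs

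For a collision energy $E>0$, we introduce

$$
r_E=(C_6/E)^{1/6},\qquad p_E=\sqrt{2\mu E},
$$

and the three dimensionless parameters

$$
s=\frac{\lambda A}{p_Er_E^4},\qquad \delta=\frac{p_ET}{\mu r_E},\qquad \eta=\frac{R_0}{r_E}. \tag{5}
$$

They measure the strength of the pulse, its duration and the size of the core. We use $r_E$, $p_E$ and $E$ as units, and write $\mathbf x=\mathbf r/r_E$, $v=V/E$ and $w=r_E^3W/A$. Before the pulse, the momentum is $P(x)\mathbf n$, with $|\mathbf n|=1$ and $P=\sqrt{(1-v)_+}$.

The microcanonical measure with unit density at infinity is

$$
r_E^3\,P(x)\,d^3x\,\frac{d\mathbf n}{4\pi}. \tag{6}
$$

We restrict it to the orbits that come from infinity, since two-body collisions do not populate those trapped behind the centrifugal barrier (see Ref. [11] for this distinction). The result is invariant under the field-free flow. It is the three-dimensional counterpart of the equal-time sampling of Ref. [8]. The formation volume $K$ is the measure of the initial conditions for which $H_0<0$ after the pulse.

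An orbit comes from infinity when its angular momentum is smaller than $\inf_{y\ge x}yP(y)$. Hence $\mathbf n$ lies in one of two spherical caps, centered at $\pm\Omega$, whose angular radius $\vartheta$ satisfies

$$
\sin\vartheta=\frac{\inf_{y\ge x}yP(y)}{xP(x)}. \tag{7}
$$

For the pure tail, $P$ is $P_0=\sqrt{1+x^{-6}}$. The function $xP_0$ has its minimum $\ell$ at $x_b=2^{1/6}$, with $\ell^2=3\cdot2^{-2/3}$. The radius of the caps is then $\vartheta_0$, where

$$
\sin\vartheta_0=\frac{\ell}{xP_0}\quad(x<x_b),\qquad \vartheta_0=\frac\pi2\quad(x\ge x_b).
$$

Our condition on the core is that the atoms do not linger in it:

$$
\int_{r<R_0,\;V<E}\sqrt{\frac{C_6}{E-V}}\;\frac{dr}{r^4}\le M. \tag{8}
$$

For a curve with a single, simple zero, this holds with the same $M$ for all small $E$.

### B. Effect of a kick

Consider first the pure tails and an instantaneous pulse. The momentum changes by $\mathbf q=s\nabla(Y/x^3)$, whose modulus is $q=sG/x^4$. The final energy is

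$$
e_0=1+2P_0\,\mathbf n\cdot\mathbf q+q^2 . \tag{9}
$$

It is negative when $\mathbf n$ lies in the cap centered at $-\mathbf q/q$ with radius $\vartheta_c$ given by

$$
\cos\vartheta_c=\min\Big\{1,\frac{1+q^2}{2P_0q}\Big\}. \tag{10}
$$

By Eq. (4), the center of this cap is at an angle $\vartheta_q=\arccos(3|Y|/G)$ from one of the directions $\pm\Omega$.

Let $\mathcal A(\alpha,\alpha',\theta)$ be the area common to two caps of radii $\alpha,\alpha'\le\pi/2$ whose centers are $\theta$ apart. It is zero if the caps are disjoint, and $2\pi[1-\cos\min(\alpha,\alpha')]$ if they are nested. Otherwise, the Gauss–Bonnet theorem gives

$$
\mathcal A=2(\pi-\psi-\phi\cos\alpha-\phi'\cos\alpha').
$$

Here $\psi$, $\phi$ and $\phi'$ are the angles opposite to the sides $\theta$, $\alpha'$ and $\alpha$ of the spherical triangle with these three sides. The formation volume of the kick is therefore $r_E^3\Phi(s)$, with

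$$
\Phi(s)=\frac1{4\pi}\int d\Omega\int_0^\infty x^2P_0\,\big[\mathcal A(\vartheta_0,\vartheta_c,\vartheta_q)+\mathcal A(\vartheta_0,\vartheta_c,\pi-\vartheta_q)\big]\,dx . \tag{11}
$$

This function depends only on $s$ and on the ellipticity.

### C. Dynamics during the pulse

We now show that Eq. (11) governs the full Hamiltonian (1).

**Theorem 1.** *Assume (3) and (8). Let $\sigma=1+s$ and*

$$
\varepsilon=(\sigma^2\delta)^{2/5}+\sigma^{1/2}\eta .
$$

*There are constants $c,C>0$, depending only on $M$, such that $\varepsilon\le c$ implies*

$$
\big|K/r_E^3-\Phi(s)\big|\le C\varepsilon . \tag{12}
$$

*Proof.* Set $\rho=\varepsilon^{1/4}$. For small $c$, we have $2\eta\le\rho\le1$. We sort the pairs by their initial distance $x$, and omit the factor $r_E^3$ in all measures.

*Inner pairs.* For $x<\rho$, the numerator in Eq. (7) is at most $P(1)\le C$. The two caps contain a fraction $1-\cos\vartheta\le\sin^2\vartheta$ of the directions. By (3) and (8), the total measure of these pairs is at most

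$$
C\int_{x<\rho,\;P>0}\frac{dx}{P}\le C(\rho^4+\eta^4)\le C\varepsilon . \tag{13}
$$

This bounds their contribution to $K$, whatever their motion. The same bound holds for their contribution to $\Phi$.

*Trajectories of the other pairs.* With $T$ as the unit of time, the equations of motion are

$$
\dot{\mathbf x}=\delta\,\mathbf p,\qquad \dot{\mathbf p}=-\tfrac12\delta\,\nabla v+s\gamma(t)\nabla w,
$$

where $\gamma\ge0$ and $\int_0^1\gamma\,dt=1$. Let $\Gamma(t)=\int_0^t\gamma$. Take an initial point $\mathbf x_0$ at a distance $x\ge\rho$, and put $B=P_0(x)+sx^{-4}$. Then

$$
\delta B/x\le3\sigma\delta\rho^{-5}\le3\varepsilon^{5/4}.
$$

As long as $|\mathbf x(t)-\mathbf x_0|\le x/2$, conditions (3) give $|\nabla v|\le Cx^{-7}$, $|\nabla w|\le Cx^{-4}$ and $|\nabla^2w|\le Cx^{-5}$. It follows that $|\mathbf p|\le CB$ and $|\mathbf x(t)-\mathbf x_0|\le C\delta B$. For small $c$, the last bound is less than $x/2$, so these estimates hold during the whole pulse. With $\mathbf q'=s\nabla w(\mathbf x_0)$, they give

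$$
s\nabla w(\mathbf x(t))=\mathbf q'+O(s\delta Bx^{-5}),\qquad 
\mathbf p(t)=P\mathbf n+\Gamma(t)\mathbf q'+O(\delta B^2/x).
$$

The exact final energy is

$$
e_1=1+2s\int_0^1\gamma\,\mathbf p\cdot\nabla w\,dt .
$$

We insert the two expansions and use $\int\gamma\Gamma\,dt=1/2$. By (3), we also have $|P-P_0|\le CP_0\eta^2/x^2$ and $|\mathbf q'-\mathbf q|\le Cs\eta^3x^{-7}$. Therefore

$$
|e_1-e_0|\le\Delta:=\frac{Cs}{x^4}\Big(\frac{\delta B^2}{x}+\frac{\eta^2B}{x^2}\Big). \tag{14}
$$

Moreover, $|e_1-1|$ and $|e_0-1|$ are at most $CsBx^{-4}$. Both energies are thus positive beyond $X=C_1\sigma^{1/4}$, for a large enough constant $C_1$.

*Counting the pairs in $\rho<x<X$.* The signs of $e_1$ and $e_0$ can differ only if $|e_0|\le\Delta$. For an isotropic $\mathbf n$, the quantity $\mathbf n\cdot\mathbf q/q$ is uniform on $[-1,1]$. These directions therefore form a fraction at most $\Delta/(2P_0q)$ of the sphere. Using $B\le2(1+\sigma x^{-4})$, we bound their measure by

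$$
C\int\frac{d\Omega}{G}\int_\rho^X(\delta xB^2+\eta^2B)\,dx
\le C\big(\delta\sigma^2\rho^{-6}+\eta^2\sigma\rho^{-3}\big)\le C\varepsilon .
$$

It remains to replace $P$ and $\vartheta$ by $P_0$ and $\vartheta_0$ in the ensemble. By (3) and (7), the ratios $P/P_0$ and $\sin^2\vartheta/\sin^2\vartheta_0$ are $1+O(\eta^2/x^2)$. In particular,

$$
|\cos\vartheta-\cos\vartheta_0|\le C(\eta/x)\sin\vartheta_0 .
$$

Since $P_0\sin\vartheta_0\le C(1+1/x)$, the replacement changes the measure by at most

$$
C\int_\rho^X x^2\,\frac\eta x\Big(1+\frac1x\Big)dx\le C\eta X^2\le C\varepsilon .
$$

Adding these errors gives Eq. (12). ∎

## IV. Role of the parameters of the laser

### A. Weak and strong fields

In Appendix A we prove that

$$
\Phi(s)\sim c_w\,s^{4/7}\quad(s\to0),\qquad c_w=\frac{3}{2^{14/3}}\int|6Y|^{4/7}d\Omega, \tag{15}
$$

$$
\Phi(s)\sim \frac{D}{12}\,s^{-3/2}\quad(s\to\infty),\qquad D=\int G^{-3/2}d\Omega . \tag{16}
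$$

Because $s\propto F^2$, the yield rises as $F^{8/7}$ and falls as $F^{-3}$. The function $\Phi$ is continuous, by dominated convergence with the bound of Sec. IV C, so it attains a positive maximum. Theorem 1 then establishes the rise and fall of the yield for the full dynamics, when $\delta$ and $\eta$ are small. The law (15) applies to $K$ for $\delta^{7/10}+\eta^{7/4}\ll s\ll1$. The law (16) applies for $1\ll s\ll\min(\delta^{-4/23},\eta^{-1/2})$.

The exponents differ from those of Ref. [8], where the yield is estimated by the length of the interval of distances that lead to formation. In weak fields this interval ends at $x\sim s^{1/7}$, but the pairs are distributed in it as $x^3dx$, which raises the length to the fourth power. In strong fields the interval has a length $s^{-1/2}$ and lies at $x\sim s^{1/4}$. In three dimensions this length is multiplied by the area $x^2$ and by the solid angle $x^{-6}$ of the capture cap.

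Theorem 1 also gives a law that needs no restriction on the pulse. Keep the molecule and the pulse fixed, and let $E\to0$. Then $s$ and $\eta$ are proportional to $E^{1/6}$ and $\delta$ to $E^{2/3}$, so that $\varepsilon\ll s^{4/7}$. Hence, if (8) holds for small $E$, the classical yield of *any* pulse, however long or intense, satisfies

$$
K\sim c_w\,C_6^{5/42}\Big(\frac{\lambda^2A^2}{2\mu}\Big)^{2/7}E^{-17/42}. \tag{17}
$$

### B. Role of the ellipticity

For $b\neq0$, the function $G$ has no zero, and $D$ depends smoothly on $\xi$. For $b=0$, that is, for $\xi=1/\sqrt2$, the long-range force vanishes along the minor axis of the polarization ellipse. In Appendix A we show that

$$
D(b)=D(0)-2\pi\sqrt{3|b|}+o\big(\sqrt{|b|}\big). \tag{18}
$$

The strong-field coefficient thus has a local maximum with infinite slopes at the ellipticity singled out in Ref. [9]. The exponent of the fall remains $-3$ at that point.

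### C. The best possible kick

We now let $\mathbf q(\mathbf x)$ in Eq. (9) be an arbitrary vector field.

**Theorem 2.** *For the van der Waals tail, no kick has a formation volume larger than $\Phi_{\max}r_E^3$, where*

$$
\Phi_{\max}=\pi\Big[1-\omega-\tfrac23\ln2+\ln\frac{\omega+1}{\omega-1}\Big]\approx2.30,\qquad \omega=\sqrt{1+2/\sqrt3}. \tag{19}
$$

*The bound is attained by a radial kick of modulus $p_E$.*

*Proof.* By Eq. (10), $\cos\vartheta_c\ge1/P_0$, with equality for $q=1$. The capture cap lies in an open hemisphere, so it never contains both $\mathbf n$ and $-\mathbf n$. The allowed directions are symmetric under $\mathbf n\to-\mathbf n$, so at most half of them are captured. The captured fraction of the sphere is therefore at most

$$
\tfrac12\big[1-\max(1/P_0,\cos\vartheta_0)\big].
$$

For $\mathbf q=\pm\Omega$, the capture cap is concentric with one of the allowed caps, and equality holds at every point. Thus

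$$
\Phi_{\max}=2\pi\int_0^\infty x^2\big[P_0-\max(1,P_0\cos\vartheta_0)\big]dx . \tag{20}
$$

This integral is evaluated in Appendix A. ∎

In the range of Theorem 1, it follows that $K\le(\Phi_{\max}+C\varepsilon)\sqrt{C_6/E}$, whatever the intensity, polarization and shape of the pulse.

## V. Quantum formation at zero energy

### A. The formation law

Let $\psi_0=u_0(r)/r$ be the regular solution of $H_0\psi_0=0$. We normalize it by $u_0=r-a+o(1)$ at infinity, where the scattering length $a$ is finite. The wave function during the pulse is $\psi_0+\varphi(t)$, with

$$
i\hbar\,\partial_t\varphi=H\varphi-g\frac{F^2}{4}W\psi_0,\qquad \varphi(0)=0 .
$$

Since $W\psi_0$ is square integrable, so is $\varphi$. The bound states are orthogonal to $\psi_0$. With $\Pi$ the projector on the negative spectrum of $H_0$, the formation volume is

$$
K_Q=\|\Pi\varphi(T)\|^2 .
$$

We use the van der Waals length $\beta$, the mean scattering length $\bar a$ of Ref. [12], and an amplitude $N$:

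$$
\beta=\Big(\frac{2\mu C_6}{\hbar^2}\Big)^{1/4},\qquad \bar a=\frac{\Gamma(3/4)^2}{\pi}\beta,\qquad N^2=\frac{\bar a}{2\beta^2}\Big[1+\Big(1-\frac a{\bar a}\Big)^2\Big]. \tag{21}
$$

The bracket is the known enhancement of the short-range flux, which also governs ultracold reaction rates [13]. The counterpart of condition (8) is

$$
\int_{r_0}^{R_0}u_0^2\,\frac{dr}{r^4}\le MN^2 . \tag{22}
$$

Indeed, in the WKB approximation it reduces to (8) at $E=0$.

The pulse imprints a phase of order one at the distance $r_\lambda$, which the atoms cross in a time of order $t_\lambda$, where

$$
r_\lambda=(\lambda A/\hbar)^{1/3},\qquad t_\lambda=\frac{\mu r_\lambda^4}{\hbar\beta^2}.
$$

In this section we put $\eta=R_0/r_\lambda$, $\delta=T/t_\lambda$ and $h=r_\lambda^2/\beta^2$.

**Theorem 3.** *Fix $\xi$ and $M$, and assume (3) and (22). If $\eta\to0$, $\delta\to0$ and $h^2\ln(1/\eta)\to0$, then*

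$$
K_Q=\big[1+o(1)\big]\,\frac{\sqrt3\,\pi}{8\,\Gamma(1/3)}\,\frac{\bar a}{\beta^2}\Big[1+\Big(1-\frac a{\bar a}\Big)^2\Big]\Big(\frac{\lambda A}{\hbar}\Big)^{4/3}\int|Y|^{4/3}d\Omega , \tag{23}
$$

*uniformly in the scattering length, the core and the shape of the pulse.*

The yield is thus proportional to $F^{8/3}$. This law is nonperturbative. The $F^4$ law of perturbation theory applies to weaker pulses, outside the window $R_0\ll r_\lambda\ll\beta$, $T\ll t_\lambda$. The rest of this section proves Theorem 3.

We use $r_\lambda$ and $t_\lambda$ as units, and set

$$
x=r/r_\lambda,\qquad u=\frac{u_0}{Nr_\lambda^{3/2}},\qquad w=\frac{r_\lambda^3W}{A},\qquad w_0=\frac{Y}{x^3}.
$$

Norms are taken in $L^2(dx\,d\Omega)$, so that $K_Q$ is measured in units of $N^2r_\lambda^4$. The Hamiltonian becomes $\mathsf H-\gamma(t)w$, with $\int_0^\delta\gamma\,dt=1$ and

$$
\mathsf H=\frac h2\Big(-\partial_x^2-k^2+\frac{L^2}{x^2}\Big).
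$$

Here $-L^2$ is the Laplacian on the sphere, and $hk=x^{-3}[1+O(\eta^2/x^2)]$ for $x\ge\eta$. In that region we define $\tilde u=u'/k$. Appendix B shows that

- $u^2\le Cx^3$ for all $x\ge\eta$;
- $u^2+\tilde u^2\to2x^3$ uniformly on compact subsets of $(0,\infty)$.

Condition (22) reads $\int_{x<\eta}u^2x^{-4}dx\le M$.

From $u''=-k^2u$, we obtain

$$
\tilde u'=-ku-\frac{k'}k\tilde u,\qquad \tilde u''+k^2\tilde u=\Big[\Big(\frac{k'}k\Big)^2-\Big(\frac{k'}k\Big)'\Big]\tilde u .
$$

For a smooth function $f(x,\Omega)$, it follows that on compact subsets of $(0,\infty)$

$$
\mathsf H(fu)=-x^{-3}(\partial_xf)\,\tilde u+o(1),\qquad \mathsf H(f\tilde u)=x^{-3}(\partial_xf)\,u+o(1). \tag{24}
$$

We also have $(u^2)'=2ku\tilde u$ and $(u\tilde u)'=k(\tilde u^2-u^2)-(k'/k)u\tilde u$. Since $1/k$ and its derivative are $O(h)$, an integration by parts against smooth, compactly supported test functions gives the weak limits

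$$
u\tilde u\rightharpoonup0,\qquad u^2\rightharpoonup x^3 . \tag{25}
$$

### B. Dynamics during the pulse

Let $\chi$ be a smooth step, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a small fixed $\rho$, set $\zeta=\chi(x/\rho)-\chi(\rho x)$. We compare the exact solution with $n_tu$, where

$$
n_t=\chi(x/\rho)+\zeta\,\big(e^{i\Gamma(t)w_0}-1\big),\qquad \Gamma(t)=\int_0^t\gamma .
$$

The initial difference is $[1-\chi(x/\rho)]u$, whose norm is at most $C\rho^2$. The residual is

$$
(i\partial_t-\mathsf H+\gamma w)\,n_tu=-\mathsf H(n_tu)+\gamma\big[(w-w_0)\zeta e^{i\Gamma w_0}+w\,\chi(\rho x)\big]u .
$$

The derivatives of $n_t$ are supported in $[\rho,2/\rho]$, so $\|\mathsf H(n_tu)\|\le C_\rho$ by Eq. (24). The two terms multiplying $\gamma$ have norms at most $C_\rho\eta^3$ and $C\rho$. The exact evolution is unitary, so Duhamel's formula gives

$$
\|\varphi(\delta)-f_\rho u\|\le C\rho+C_\rho(\delta+\eta^3),\qquad f_\rho=\zeta\,(e^{iw_0}-1). \tag{26}
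$$

No information on the action of the field in the core has been used.

### C. The bound fraction

We must now find the weight of $f_\rho u$ on the negative spectrum of $\mathsf H$. We obtain it from the autocorrelation function, which avoids computing the bound states.

The travel time from the core to the distance $x$ is $\tau=x^4/4$. We unfold the incoming and outgoing motions onto one line by defining

$$
Z(\tau,\Omega)=f_\rho\big((4|\tau|)^{1/4},\Omega\big),\qquad \tau\in\mathbb R .
$$

This function is smooth, compactly supported and even in $\tau$. Put

$$
f_1=\tfrac12\big[Z(t+\tau)+Z(t-\tau)\big],\qquad f_2=\tfrac i2\big[Z(t+\tau)-Z(t-\tau)\big].
$$

These functions satisfy $i\partial_tf_1=\partial_\tau f_2$ and $i\partial_tf_2=-\partial_\tau f_1$. By Eq. (24), $\Psi=f_1u+f_2\tilde u$ is an approximate solution away from the core.

To continue it through the core, we choose $\rho'\le\rho/2$ and evaluate $f_1$ and $f_2$ at $\tau=\chi(x/\rho')\,x^4/4$. Then $\Psi(0)=f_\rho u$. For $x<\rho'$ we have $\Psi=Z(t,\Omega)u$, so $\Psi$ belongs to the domain of $\mathsf H$. For bounded $t$, we estimate the residual $(i\partial_t-\mathsf H)\Psi$ in three regions.

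- For $x>2\rho'$, its support is bounded, and its norm tends to zero by Eq. (24).
- For $\rho'<x<2\rho'$, the quantity $x^{-3}d\tau/dx$ is bounded independently of $\rho'$. By Eq. (24), the norm is at most $C_\rho\rho'^2+o(1)$.
- For $x<\rho'$, the residual equals $u\,(i\partial_t-hL^2/2x^2)Z$. By (22) and the bound $u^2\le Cx^3$, its norm is at most $C_\rho\big[\rho'^2+h\sqrt{M+\ln(1/\eta)}\big]$.

Duhamel's formula gives

$$
\limsup\|e^{-i\mathsf Ht}f_\rho u-\Psi(t)\|\le C_\rho|t|\rho'^2 .
$$

The scalar product of $\Psi(t)$ with $f_\rho u$ does not depend on $\rho'$, because $f_\rho$ vanishes for $x<\rho$. We may therefore let $\rho'\to0$. Using Eq. (25) and the parity of $Z$, we find for every $t$

$$
\langle f_\rho u,e^{-i\mathsf Ht}f_\rho u\rangle\longrightarrow\frac12\int d\Omega\int_{\mathbb R}\overline{Z(\tau,\Omega)}\,Z(\tau+t,\Omega)\,d\tau . \tag{27}
$$

The left-hand side is the Fourier transform of the spectral measure of $f_\rho u$. The right-hand side is that of a measure with density proportional to $\int|\hat Z|^2d\Omega$, where $\hat Z$ is the Fourier transform in $\tau$. This density is even, because $Z$ is even. By Lévy's continuity theorem, the spectral measures converge weakly to a symmetric measure with no atom at zero. Hence half of the weight is bound:

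$$
\|\Pi f_\rho u\|^2\longrightarrow\frac12\int d\Omega\int_0^\infty|f_\rho|^2x^3dx .
$$

We combine this limit with Eq. (26) and let $\rho\to0$. The result is

$$
\frac{K_Q}{N^2r_\lambda^4}\longrightarrow\int d\Omega\int_0^\infty\Big(1-\cos\frac Y{x^3}\Big)x^3dx
=\frac13\int|Y|^{4/3}d\Omega\int_0^\infty\frac{1-\cos y}{y^{7/3}}\,dy .
$$

The last integral equals $\pi/[\sqrt3\,\Gamma(7/3)]$, which gives Eq. (23). The argument applies to every sequence of systems that satisfies the hypotheses, and this is the stated uniformity. ∎

## Conclusion

We have obtained the yield of laser-driven association for the complete relative motion of two atoms. The classical yield is given by Eq. (11), with the error bound (12). It obeys the power laws (15) and (16), and a single kick cannot exceed the bound (19). The quantum yield at zero energy is given by Eq. (23). It involves only $\mu$, $C_6$, the atomic polarizabilities, the scattering length, and the fluence and ellipticity of the pulse.

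For RbCs, we take from Ref. [8] the values $C_6=5284$, $\alpha_{\rm Rb}=313$, $\alpha_{\rm Cs}=394$ and $E=3\times10^{-9}$, in atomic units. Then $r_E\approx110$ a.u., and the classical ceiling is $\Phi_{\max}r_E^3\approx4.5\times10^{-19}\,{\rm cm}^3$. At a density of $10^{12}\,{\rm cm}^{-3}$, one kick therefore binds at most about five atoms in ten million. For $F=1.5\times10^{-3}$ a.u., with ramps of 15 ps and a plateau of 70 ps, we find $s\approx0.14$ and $p_ET/(\mu r_E)\approx0.01$. The same pulse has $r_\lambda\approx79$ a.u. and $t_\lambda\approx2.8$ ns, while $\beta\approx178$ a.u. Since $p_Er_E\approx2.6\,\hbar$, quantum effects already matter at this energy, and Eq. (23) is the relevant law for much colder samples.

These numbers are estimates, because the scales of RbCs are only moderately separated and we have not evaluated the constants in the error bounds. We have not proved that the maximum of $\Phi$ is unique. Nor have we determined the limit $F\to\infty$ at fixed duration, in which the core may dominate. The quantum law covers the rising part of the yield at zero energy, and its crossover to the classical law remains open.

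## Appendix A: Expansions of the function $\Phi$

**Weak fields.** Capture requires $2P_0q>1$. For small $s$, this implies $x^7<12\sqrt2\,s$. Set $x=s^{1/7}y$, so that $y$ is bounded. Each allowed cap has the weight

$$
\tfrac12P_0(1-\cos\vartheta_0)=\tfrac14\ell^2x\,[1+o(1)],
$$

and this weight never exceeds $\ell^2x/2$. For fixed $y$, the caps shrink to $\pm\Omega$ and $q\to0$. Equation (9) then gives $e_0\to1\mp6Y/y^7$. In the limit, one cap is captured if $y^7<6|Y|$, and none is captured if $y^7>6|Y|$. By dominated convergence,

$$
s^{-4/7}\Phi\longrightarrow\frac{\ell^2}{4}\int d\Omega\int_0^{|6Y|^{1/7}}y^3dy=c_w .
$$

**Strong fields.** Write $\Phi=\int I\,d\Omega$, and let $\kappa=sG(\Omega)$. The capture cap is nonempty only if $|q-P_0|<x^{-3}$, that is, if

$$
\big|\kappa-x\sqrt{1+x^6}\big|<x .
$$

For large $\kappa$, this forces $x^4=\kappa+O(\kappa^{1/4})$, and hence $x>x_b$. All directions are then allowed, and

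$$
I=\int x^2\,\frac{[x^{-6}-(q-P_0)^2]_+}{4q}\,dx .
$$

Put $x_*=\kappa^{1/4}$ and $x=x_*+z/(4x_*^2)$. On the support of the integrand, $z$ is bounded and $q-P_0=-x_*^{-3}[z+o(1)]$. Therefore

$$
I\sim\frac{x_*^{-6}}{16}\int_{-1}^1(1-z^2)\,dz=\frac{\kappa^{-3/2}}{12}.
$$

The pointwise bound in the proof of Theorem 2 gives $I\le\Phi_{\max}/4\pi$. Thus $I\le C\kappa^{-3/2}$ for all $\kappa$. Since $G^{-3/2}$ is integrable, dominated convergence yields Eq. (16).

**The cusp.** Away from the two poles $\Omega_2=\pm1$, the integrand of $D$ is smooth in $b$ and changes by $O(b)$. Near a pole we use the coordinates $\mathbf y=(\Omega_1,\Omega_3)$. With $G_0$ the value of $G$ at $b=0$, Eq. (4) gives

$$
G_0^2=4y^2+O(y^4),\qquad G^2-G_0^2=9b^2+O(|b|y^2),\qquad G,G_0\ge y .
$$

It follows that

$$
\big|G^{-3/2}-G_0^{-3/2}\big|\le C\min\big(y^{-3/2},\,b^2y^{-7/2}\big)+C|b|\,y^{-3/2}.
$$

The last term contributes $O(|b|)$. The first one allows dominated convergence after the substitution $\mathbf y=|b|\mathbf z$. Adding the two poles, we obtain

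$$
\frac{D(b)-D(0)}{\sqrt{|b|}}\longrightarrow2\int_{\mathbb R^2}\big[(4z^2+9)^{-3/4}-(4z^2)^{-3/4}\big]d^2z=-2\pi\sqrt3 .
$$

**The integral (20).** We have $P_0\cos\vartheta_0>1$ exactly when $x<x_1=\ell^{-1/2}$. For $x<x_b$, the variable $z=x^2/x_b^2$ gives

$$
x^3P_0\cos\vartheta_0=(1-z)\sqrt{1+2z}.
$$

The point $x_1$ corresponds to $z=1/\sqrt3$. With cutoffs $\epsilon\to0$ and $R\to\infty$, the three pieces of the integral are

$$
\int_\epsilon^Rx^2P_0\,dx=\frac{R^3-1+\ln2}{3}-\ln\epsilon+o(1),\qquad \int_{x_1}^Rx^2dx=\frac{R^3-x_1^3}{3},
$$

$$
\int_\epsilon^{x_1}x^2P_0\cos\vartheta_0\,dx=\omega-\frac{\omega^3}6-\frac12\ln\frac{\omega+1}{\omega-1}-\frac56+\frac23\ln2-\ln\epsilon+o(1).
$$

We subtract the last two from the first and use $x_1^3=\omega(3-\omega^2)/2$. This gives Eq. (19).

## Appendix B: The zero-energy wave function

We return to physical units, with $k=\sqrt{-2\mu V}/\hbar$ and $\tilde u_0=u_0'/k$. In the limit of Theorem 3, $R_0/\beta\to0$.

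For the pure tail, the solution with scattering length $a$ is [12]

$$
u_0=\Gamma(3/4)\sqrt{\frac{\beta r}{2}}\,\Big[J_{-1/4}(z)-\frac{a}{\sqrt2\,\bar a}\,J_{1/4}(z)\Big],\qquad z=\frac{\beta^2}{2r^2}.
$$

At large $z$, the two Bessel functions have equal amplitudes and phases that differ by $\pi/4$. Their expansions give

$$
k\,(u_0^2+\tilde u_0^2)=2N^2\beta^2\big[1+O(r^2/\beta^2)\big]\qquad(r\ll\beta), \tag{B1}
$$

uniformly in $a$.

For the actual potential, fix a small $\theta>0$. On $r\ge\theta\beta$, we iterate the Volterra equation

$$
u_0(r)=r-a-\int_r^\infty(r'-r)\,k^2(r')\,u_0(r')\,dr'.
$$

It shows that $|u_0|/r$ and $|u_0'|$ are at most $C_\theta(1+|a|/\beta)$. It also shows that the correction $\nu$ changes $u_0/r$ and $u_0'$ by at most $C_\theta(1+|a|/\beta)R_0^2/\beta^2$. Now $\beta N^2$ is bounded above and below by constant multiples of $1+a^2/\beta^2$. Hence $u_0^2\le C_\theta N^2r^3$ in this region, and Eq. (B1) holds at $r=\theta\beta$ with an additional relative error that tends to zero.

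On $R_0\le r\le\theta\beta$, we use the adiabatic invariant

$$
\mathcal J=k\,(u_0^2+\tilde u_0^2)+\frac{k'}{k^2}\,u_0u_0',\qquad \mathcal J'=\Big(\frac{k'}{k^2}\Big)'u_0u_0' .
$$

By (3), $|k'/k^2|\le Cr^2/\beta^2$ and $|(k'/k^2)'|\le Cr/\beta^2$. Also $2|u_0u_0'|\le k(u_0^2+\tilde u_0^2)$. Therefore $\mathcal J$ equals $k(u_0^2+\tilde u_0^2)$, and is constant, up to relative errors $O(\theta^2)$. On the whole interval,

$$
k\,(u_0^2+\tilde u_0^2)=2N^2\beta^2\big[1+O(\theta^2)+o(1)\big].
$$

Finally, $k=\beta^2r^{-3}\sqrt{1+\nu}$. A fixed $\theta$ gives $u^2\le Cx^3$ for all $x\ge\eta$. Letting $\theta\to0$ after the limit gives $u^2+\tilde u^2\to2x^3$ on compact sets. These are the two properties used in Sec. V.
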